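\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Verts}{{\mathcal V}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\hp}{\hat p}
\newcommand{\abs}[1]{{\lvert #1 \rvert}}
\newcommand{\floor}[1]{{\lfloor #1 \rfloor}}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
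\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{On affine rigidity and optimal connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gortler, Gotsman, Liu and Thurston proved that a $(d+1)$-connected graph is
generically neighborhood affinely rigid in $\RR^d$, so that its square is
generically universally rigid there. We strengthen this theorem and find the
optimal hypotheses. First, we show that generic affine rigidity of a hypergraph
in $\RR^{d-1}$ implies generic global rigidity in $\RR^d$, provided only that
the body graph is $(d+1)$-connected. It follows that the square of every
$d$-connected graph is generically globally rigid in $\RR^d$. Then we determine,
for every $d\ge3$, the least vertex-connectivity and the least edge-connectivity
that force neighborhood affine, universal, global and local rigidity. We also
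show that the affine and universal conclusions hold for almost all
configurations on any connected analytic submanifold not contained in a
hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Imagine a network $\Gamma$ of points in $\RR^d$ in which each point has surveyed
its neighbors in a coordinate system of its own. How well connected must the
network be before the surveys fit together in only one way? If the coordinate
systems differ by affine maps, this is a question about \emph{neighborhood
affine rigidity}. If they differ by isometries, it is a question about the
Euclidean rigidity of the squared graph $\Gamma^2$.

The main theorem of Gortler, Gotsman, Liu and Thurston~\cite{GGLT} says that,
for generic points, $(d+1)$-vertex-connectivity suffices in the affine case. As
a consequence it makes $\Gamma^2$ universally rigid, and hence globally rigid,
in $\RR^d$.

In low dimensions more is known about global rigidity. Anderson et
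al.~\cite{And} showed that the square of a $2$-edge-connected graph is
generically globally rigid in the plane. Jord\'an and Tanigawa~\cite{JT},
following up on work of Cheung and Whiteley~\cite{CW}, showed that if $\Gamma$
is $3$-edge-connected and $d\ge3$, then the power $\Gamma^{d-1}$ is generically
globally rigid in $\RR^d$. This concerns the square only when $d=3$. For
arbitrary graphs, Vill\'anyi~\cite{Vil} proved that connectivity $d(d+1)$
suffices. In this paper we settle the connectivity question for squares in
every dimension.

\subsection{Summary of Results}

Our main tool is a theorem that gains a dimension in passing from affine to
Euclidean rigidity. If a hypergraph is generically affinely rigid in
$\RR^{d-1}$, then its body graph is generically locally rigid in $\RR^d$, and it
is generically globally rigid in $\RR^d$ exactly when it is $(d+1)$-connected
(Theorem~\ref{thm:up}).

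Next we replace the hypothesis of the main theorem of~\cite{GGLT} by a
necessary and sufficient one, which comes from a count of
Whiteley~\cite{Wh}. We prove that it holds for every
$(\floor{d^2/2}+1)$-edge-connected graph, even one with cut vertices
(Theorem~\ref{thm:nar}). In the plane, for instance, $3$-connectivity can be
weakened to $3$-edge-connectivity.

Combining these results with four families of examples, we obtain the following
table (Theorem~\ref{thm:table}). For $d\ge3$, each entry is the \emph{least}
connectivity of $\Gamma$ that guarantees the property for all generic
configurations in $\RR^d$.

\medskip
\centerline{
\begin{tabular}{lcc}
\toprule
Property & Vertex-connectivity & Edge-connectivity\\
\midrule
$\Gamma$ neighborhood affinely rigid & $d+1$ & $\floor{d^2/2}+1$\\
$\Gamma^2$ universally rigid & $d+1$ & $\floor{d^2/2}+1$\\
$\Gamma^2$ globally rigid & $d$ & $\floor{(d-1)^2/2}+1$\\
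$\Gamma^2$ locally rigid & $d$ & $\floor{(d-1)^2/2}+1$\\
\bottomrule
\end{tabular}}
\medskip

The sufficiency of the two entries $d+1$ is the result of~\cite{GGLT}, and the
sufficiency of the last two rows for $d=3$ is contained in~\cite{JT}.

We also weaken the assumption of genericity. Using a theorem from coding theory,
we show that the first two rows remain valid when the points are sampled from a
connected analytic curve, surface or other submanifold that spans $\RR^d$
(Theorem~\ref{thm:manifold}). General position alone is not enough
(Remark~\ref{rem:gp}).

We close with applications to higher powers and to graphs covered by cliques.

\section{Notions of rigidity}

We mostly follow the terminology of~\cite{GGLT}. Graphs are finite and simple.
The vertex set of a graph or hypergraph is $\Verts$, and $n=\abs\Verts$. A
$k$-connected graph has more than $k$ vertices, and a $k$-edge-connected graph
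has at least two. For a set $P$ of vertices of a graph, $\partial P$ is the set
of vertices outside $P$ with a neighbor in $P$, and $\bar P=P\cup\partial P$.

\begin{definition}
The \emph{body graph} $B(\Theta)$ of a hypergraph $\Theta$ joins two vertices
when some hyperedge contains both. The \emph{neighborhood hypergraph}
$N(\Gamma)$ of a graph $\Gamma$ has the hyperedges $\overline{\{v\}}$ for
$v\in\Verts$. The power $\Gamma^r$ joins two vertices when their distance in
$\Gamma$ is at most $r$. Thus $B(N(\Gamma))=\Gamma^2$.
\end{definition}

\begin{definition}
A configuration $p\colon\Verts\to\RR^d$ is \emph{generic} if its coordinates are
algebraically independent over $\QQ$. A framework $(p,G)$ of a graph is
\emph{globally rigid} if each configuration in $\RR^d$ with the same edge
lengths is congruent to $p$. It is \emph{locally rigid} if this is true of the
configurations near $p$, and \emph{universally rigid} if it is true of
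configurations in all dimensions.

A framework $(p,\Theta)$ of a hypergraph is \emph{affinely rigid} if each
configuration in $\RR^d$ that agrees on every hyperedge with some affine image
of $p$ is itself an affine image of $p$. Singular affine maps are allowed. We
call $(p,\Gamma)$ \emph{neighborhood affinely rigid} if $(p,N(\Gamma))$ is
affinely rigid. A graph or hypergraph has one of these properties
\emph{generically} in $\RR^d$ if all of its generic frameworks have it.
\end{definition}

Write $\hp(v)=(p(v),1)\in\RR^{d+1}$. A function $f$ on $\Verts$ is \emph{affine
on} $X\subseteq\Verts$ if there is a linear form $\ell$ with
$f(v)=\ell(\hp(v))$ for all $v\in X$. Let $\cK(p,\Theta)$ be the space of real
functions that are affine on every hyperedge. In the language of~\cite{GGLT}, it
is the kernel of a strong affinity matrix. We will use the following known
results.

\begin{proposition}[{\cite{ZZ}, \cite[Theorems 1 and 2]{GGLT}}]\label{prop:gglt}
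Suppose $p$ affinely spans $\RR^d$. Then $(p,\Theta)$ is affinely rigid iff
$\dim\cK(p,\Theta)=d+1$. If this holds and some hyperedge affinely spans
$\RR^d$, then $(p,B(\Theta))$ is universally rigid.
\end{proposition}

For generic $p$ and $n\ge d+2$, affine rigidity forces a hyperedge with at least
$d+2$ vertices, so the last hypothesis is automatic.

By Asimow and Roth~\cite{AR}, a generic framework with $n\ge d+1$ is locally
rigid iff each of its infinitesimal motions is \emph{trivial}, that is, of the
form $v\mapsto Ap(v)+b$ with $A$ skew-symmetric. This requires at least
$dn-\binom{d+1}2$ edges.

An \emph{equilibrium stress matrix} of $(p,G)$ is a real symmetric matrix
$\Omega$ that vanishes at pairs of distinct non-adjacent vertices and satisfies
$\sum_w\Omega(v,w)\hp(w)=0$ for all $v$.

\begin{proposition}\label{prop:global}
Let $G$ be a graph with $n\ge d+2$ and let $p$ be generic in $\RR^d$.
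\begin{enumerate}
\item \textup{(\cite{Hen})} If $G$ is generically globally rigid in $\RR^d$,
then it is $(d+1)$-connected.
\item \textup{(\cite{Con}, \cite[Section 4]{GHT})} $G$ is generically globally
rigid in $\RR^d$ iff every function in the common kernel of all equilibrium
stress matrices of $(p,G)$ is affine on $\Verts$.
\item \textup{(\cite[Lemma 3.2 and Corollary 4.2]{JV})} Suppose that the induced
subgraph $G[U]$ is generically locally rigid in $\RR^d$, and that $u,w\in U$ are
non-adjacent and joined by a path with no interior vertex in $U$. If $G+uw$ is
generically globally rigid in $\RR^d$, then so is $G$.
\end{enumerate}
\end{proposition}

\section{Affine Rigidity in \texorpdfstring{$\RR^d$}{Rd}}

Later we will need to understand affine relations among points that are complex
and not quite generic. We therefore start in that generality.

\begin{definition}
Let $x\colon\Verts\to\CC^m$. The \emph{defect} of $x$ is
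$mn-\trdeg_\QQ\QQ(x)$, where $\QQ(x)$ is the field generated by its coordinates.
A \emph{relation on} $X\subseteq\Verts$ is a vector $c\in\CC^\Verts$ supported
in $X$ with $\sum_vc(v)x(v)=0$.

An \emph{$m$-list} $J$ is a finite list of $(m+1)$-element subsets of $\Verts$.
We write $\abs J$ for its length and $\Verts(J)$ for the union of its members.
It is \emph{sparse} if $\abs{\Verts(J')}\ge\abs{J'}+m$ for every non-empty
sublist $J'$.

Suppose $x(h)$ spans $\CC^m$ for each $h\in J$. Then each $h$ carries a non-zero
relation $c_h$, unique up to scale. We call $J$ \emph{independent} if the $c_h$
are linearly independent, and a \emph{circuit} if they are minimally dependent.
\end{definition}

Multiplying the vectors $x(v)$ by non-zero scalars does not change which lists
are independent.

\begin{lemma}\label{lem:circuit}
If $x\colon\Verts\to\CC^m$ has defect at most $s$ and $C$ is a circuit, then
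\[\abs{\Verts(C)}\le\abs C+m+s-1.\]
\end{lemma}

\begin{proof}
We work over $K=\QQ(x)$ and scale the relations so that $\sum_{h\in C}c_h=0$.
Let $F\subseteq K^{\Verts(C)}$ be the space of vectors orthogonal to all the
$c_h$. Its dimension is $\abs{\Verts(C)}-\abs C+1$. For $f\in F$ and $h\in C$
there is a unique linear form $\ell_h^f$ on $K^m$ with $\ell_h^f(x(v))=f(v)$
for all $v\in h$. For $v\in\Verts$ define the linear form
\[\mu_v^f=\sum_{h\in C}c_h(v)\,\ell_h^f .\]
Let $\delta\colon K\to K$ be a derivation. Applying first $\delta$ and then
$\ell_h^f$ to the identity $\sum_vc_h(v)x(v)=0$ gives
\[\sum_v\delta(c_h(v))\,f(v)+\sum_vc_h(v)\,\ell_h^f(\delta x(v))=0.\]
When we sum over $h$ the first terms cancel, leaving
$\sum_v\mu_v^f(\delta x(v))=0$. The derivations of $K$ form a vector space of
dimension $\trdeg_\QQ K$, and each is determined by its values on the
coordinates of $x$. So the tuples $(\delta x(v))_v$ fill a subspace of $K^{mn}$
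of codimension at most $s$. Hence the linear map $f\mapsto(\mu_v^f)_v$ has rank
at most $s$.

If $f$ is in the kernel of this map, then $\sum_h\ell_h^f(\eta)c_h=0$ for every
$\eta\in K^m$. A circuit has only one dependency up to scale, so
$\ell_h^f(\eta)$ does not depend on $h$. Thus $f$ is given by a single linear
form. The kernel therefore has dimension at most $m$, and $\dim F\le m+s$.
\end{proof}

The case $s=0$ recovers Whiteley's count~\cite{Wh} (see~\cite{DLLM} for another
recent proof). The case $s=1$ is the one needed in
Section~\ref{sec:global}.

\begin{corollary}[Whiteley]\label{cor:wh}
Let $p$ be generic in $\RR^d$, and take $x=\hp$ and $m=d+1$. An $m$-list is
independent iff it is sparse. A function that is affine on each member of a
circuit $C$ is affine on $\Verts(C)$.
\end{corollary}

\begin{proof}
The relations on $\Verts(J)$ form a space of dimension $\abs{\Verts(J)}-m$, so
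independent lists are sparse. After multiplying the $\hp(v)$ by scalars that are
algebraically independent over $\QQ(p)$, the defect is $0$. So a circuit $C$
satisfies $\abs C-1\ge\abs{\Verts(C)}-m$. It is therefore not sparse, and its
relations span all relations on $\Verts(C)$.
\end{proof}

For $S\subseteq X$ with $\abs S=m$, the \emph{fan of $X$ with base $S$} is the
$m$-list of the sets $S\cup\{v\}$, $v\in X\setminus S$. If $x(S)$ is a basis of
$\CC^m$, then the relations of the fan form a basis for the relations on $X$.

\begin{definition}
Let $(p,\Theta)$ be generic in $\RR^d$. A set of vertices is \emph{flat} if
every $f\in\cK(p,\Theta)$ is affine on it. An \emph{affine component} is a
maximal flat set that has at least $d+2$ vertices.
\end{definition}

\begin{corollary}\label{cor:comp}
Let $X_1,\dots,X_t$ be the affine components of a generic framework $(p,\Theta)$
in $\RR^d$. Any two of them share at most $d$ vertices, and
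\[\dim\cK(p,\Theta)=n-\sum_i(\abs{X_i}-d-1).\]
\end{corollary}

\begin{proof}
Two flat sets with $d+1$ common vertices have a flat union, which gives the
first claim. A hyperedge either lies in some $X_i$, or has at most $d+1$
vertices and imposes no condition. So $\cK(p,\Theta)$ consists of the functions
that are affine on each $X_i$. Choose a fan of each $X_i$. It remains to see
that these fans together are independent. If they contained a circuit $C$, then
$\Verts(C)$ would be flat by Corollary~\ref{cor:wh}, and so would lie in one
$X_i$. By the first claim, $C$ would lie in the fan of that $X_i$, which is
independent.
\end{proof}

Points that lie on a given curve or surface need not be generic. We now show
that this does no harm.

\begin{theorem}\label{thm:manifold}
Let $\Theta$ be generically affinely rigid in $\RR^d$, with $n\ge d+2$. Let
$\cM\subseteq\RR^d$ be a connected real-analytic submanifold that lies in no
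hyperplane. Then for all $p\in\cM^\Verts$ outside a closed set of measure zero,
$(p,\Theta)$ is affinely rigid and $(p,B(\Theta))$ is universally rigid.
\end{theorem}

This is a geometric translation of the GM-MDS theorem of coding theory, stated
next. The idea of reducing a general variety to the moment curve is due, in that
setting, to Brakensiek, Dhar and Gopi~\cite{BDG}.

\begin{proposition}[Lovett~\cite{Lov}, Yildiz and Hassibi~\cite{YH}]
\label{prop:gmmds}
Let $Z_1,\dots,Z_k\subseteq\Verts$ have $k-1$ elements each, and suppose
$\abs{\bigcap_{i\in I}Z_i}\le k-\abs I$ for every non-empty $I$. If the real
numbers $t_v$ are algebraically independent over $\QQ$, then the $k$ polynomials
$\prod_{w\in Z_i}(T-t_w)$ are linearly independent.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Put $k=n-d-1$. By Proposition~\ref{prop:gglt} and Corollary~\ref{cor:wh}, there
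is a sparse $(d+1)$-list $\cF$ of $k$ subsets of hyperedges. For any
configuration $p$ and any $h\in\cF$, let $c_h(p)$ be the relation on $h$ whose
entries are the signed maximal minors of $\hp(h)$. If the $c_h(p)$ are
independent, then each $h$ affinely spans $\RR^d$ and $\dim\cK(p,\Theta)=d+1$,
so both conclusions follow from Proposition~\ref{prop:gglt}. Dependence is the
vanishing of an analytic function on the connected manifold $\cM^\Verts$. It is
thus enough to find one $p\in\cM^\Verts$ at which the $c_h(p)$ are independent.

First take $p(v)=(t_v,t_v^2,\dots,t_v^d)$ on the moment curve, with
algebraically independent $t_v$. Up to scale, $c_h$ is the divided difference on
$h$:
\[c_h(v)=\frac{P_h(t_v)}{\prod_{w\in\Verts\setminus\{v\}}(t_v-t_w)},
\qquad P_h(T)=\prod_{w\in\Verts\setminus h}(T-t_w).\]
Sparsity says exactly that the sets $\Verts\setminus h$ satisfy the hypothesis
of Proposition~\ref{prop:gmmds}. So the $P_h$ are independent. They have degree
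less than $n$, so the $c_h$ are independent too.

By the identity theorem, no open subset of $\cM$ lies in a hyperplane. Take an
analytic parametrization of an open subset of $\cM$ by a Euclidean space.
Polynomial interpolation in the parameters gives an analytic curve
$\gamma\colon\RR\to\cM$ through $d+1$ affinely independent points. The
coordinates of $\gamma'$ are linearly independent analytic functions, so their
Wronskian is non-zero somewhere, say at $0$. In suitable affine coordinates,
$\gamma(t)=(t,\dots,t^d)+O(t^{d+1})$. Now take $p(v)=\gamma(\varepsilon t_v)$
and divide the $j$th coordinate by $\varepsilon^j$. As $\varepsilon\to0$, the
result tends to the configuration on the moment curve. Independence is an open
condition and is invariant under invertible affine maps, so it holds for small
$\varepsilon>0$.
\end{proof}

\section{Global Euclidean Rigidity}\label{sec:global}

Proposition~\ref{prop:gglt} turns affine rigidity into Euclidean rigidity in the
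same dimension. In this section we go one dimension higher.

\begin{theorem}\label{thm:up}
Let $d\ge2$, and let $\Theta$ be a hypergraph with at least $d+2$ vertices that
is generically affinely rigid in $\RR^{d-1}$. Then $B(\Theta)$ is generically
locally rigid in $\RR^d$. It is generically globally rigid in $\RR^d$ iff it is
$(d+1)$-connected.
\end{theorem}

Local rigidity will follow by looking at one coordinate at a time. For global
rigidity we first show that the cliques of a smallest counterexample overlap
very little. We then project the framework from a complex point, chosen so that
the affine relations of the projected cliques become dependent. Such a
dependency yields a stress. Choosing the point costs only one algebraic
condition, so Lemma~\ref{lem:circuit} forces the dependency to involve every
vertex.

\begin{definition}
With $d$ fixed, call a graph \emph{solid} if it has $n\ge d+1$ vertices and the
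hypergraph of its cliques is generically affinely rigid in $\RR^{d-1}$.
\end{definition}

By Corollary~\ref{cor:wh}, a graph with $n\ge d+1$ is solid iff it has a sparse
$d$-list of $n-d$ cliques. Such a list covers every vertex. The graph
$B(\Theta)$ of Theorem~\ref{thm:up} is solid.

\begin{lemma}\label{lem:local}
A solid graph is generically locally rigid in $\RR^d$.
\end{lemma}

\begin{proof}
Let $u$ be an infinitesimal motion of a generic framework $(p,G)$. On each
clique with $d+1$ vertices we have $u=Ap+b$ with $A$ skew-symmetric. The
diagonal of $A$ is zero. So on that clique, the $j$th coordinate of $u$ is an
affine function of the coordinates of $p$ other than the $j$th. These form a
generic configuration in $\RR^{d-1}$. By solidity, the $j$th coordinate of $u$
is affine on all of $\Verts$. Hence $u$ is an affine function of $p$. It agrees
with a trivial motion on $d+1$ affinely independent points, and so it is
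trivial.
\end{proof}

Suppose that some solid $(d+1)$-connected graph is not generically globally
rigid in $\RR^d$. For the rest of this section, $G$ is such a graph with the
fewest vertices and, subject to that, the most edges. It is not complete, so
$n\ge d+3$. Let $X_1,\dots,X_t$ be its maximal cliques with at least $d+1$
vertices. They cover $\Verts$, so $t\ge2$. In $\RR^{d-1}$ their relations span
all relations on $\Verts$, so
\begin{equation}\label{eq:total}
\sum_i(\abs{X_i}-d)\ge n-d.
\end{equation}

\begin{lemma}\label{lem:minimal}
If $U\ne\Verts$ and $G[U]$ is solid, then $U$ is a clique. Moreover,
$\abs{X_i\cap X_j}\le d-1$ for $i\ne j$.
\end{lemma}

\begin{proof}
We first check that no clique $S$ separates $G$. Otherwise $\abs S\ge d+1$, and
$G$ is the union of two smaller induced subgraphs $G_1,G_2$ that meet in $S$.
Each $G_i$ is $(d+1)$-connected, since the part of a path that leaves $G_i$ can
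be replaced by an edge of $S$. Each $G_i$ is solid, since a function that is
affine on its cliques extends to one that is affine on the cliques of $G$, by
using on the other side the affine function it has on $S$. By minimality, both
are generically globally rigid. They share at least $d+1$ vertices, so $G$ is
generically globally rigid too, a contradiction.

Now let $Z$ be a connected component of $G-U$, so that $\partial Z\subseteq U$.
Suppose $u,w\in\partial Z$ are distinct and non-adjacent. Then $G+uw$ is
generically globally rigid by the choice of $G$. By Lemma~\ref{lem:local} and
Proposition~\ref{prop:global}(3), so is $G$, a contradiction. Thus $\partial Z$
is a clique. It does not separate $G$, so $\partial Z=U$.

Finally, suppose $X_i$ and $X_j$ share $d$ vertices. By maximality there is a
non-adjacent pair with one vertex in each of them. This pair and the $d$ shared
vertices induce $K_{d+2}$ minus an edge. That graph is solid, is not complete,
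and has fewer than $n$ vertices, contrary to the first claim.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\cF$ be a $d$-list made up of one fan of each $X_i$, and let $J$ be a
non-empty sublist with $\Verts(J)\ne\Verts$. Then
$\abs{\Verts(J)}\ge\abs J+d$, with equality iff $J$ lies in a single fan.
\end{lemma}

\begin{proof}
Equality clearly holds within a fan. Suppose $J$ is minimal among the sublists
that meet at least two fans and satisfy $\Verts(J)\ne\Verts$ and
$\abs{\Verts(J)}\le\abs J+d$. All proper sublists of $J$ are then sparse, so
$\abs{\Verts(J)}\ge\abs J+d-1$. Hence either $J$, or $J$ with one member
removed, is a sparse list of $\abs{\Verts(J)}-d$ cliques. So $G[\Verts(J)]$ is
solid, and by Lemma~\ref{lem:minimal} the set $\Verts(J)$ lies in some $X_l$.
But $J$ has a member from the fan of some $X_i$ with $i\ne l$, which gives
$\abs{X_i\cap X_l}\ge d+1$. This contradicts Lemma~\ref{lem:minimal}.
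\end{proof}

Now fix a generic $p$ in $\RR^d$. For $\xi\in\CC^{d+1}$ and a set $h$ of $d+1$
vertices, let $b_h\in\CC^\Verts$ be the unique vector supported in $h$ with
\[\sum_vb_h(v)\,\hp(v)=\xi.\]
For a function $f$, let $\ell_h^f$ be the linear form with
$\ell_h^f(\hp(v))=f(v)$ for $v\in h$. Then
\begin{equation}\label{eq:eval}
b_h^Tf=\ell_h^f(\xi).
\end{equation}

\begin{lemma}\label{lem:center}
Let $K\subset\RR$ be a finitely generated field containing $\QQ(p)$. There are a
point $\xi\in\CC^{d+1}$ with $\trdeg_KK(\xi)\ge d$, a list $\cF$ as in
Lemma~\ref{lem:count}, and a sublist $C$ of $\cF$, such that
\begin{enumerate}
\item the vectors $b_h$, $h\in C$, are minimally dependent;
\item $C$ does not lie in a single fan; and
\item $\Verts(C)=\Verts$ and $n\le\abs C+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by defining a polynomial $D$ on $\CC^{d+1}$. If the
inequality~\eqref{eq:total} is strict, put $D=0$. Otherwise, consider the
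functions $\Verts\to K$ that are affine on every $X_i$ and vanish on $X_1$. They
form a space of dimension at least
\[n-\sum_i(\abs{X_i}-d-1)-(d+1)=t-1.\]
Choose independent functions $g_2,\dots,g_t$ in this space. Let $\ell_{ij}$ be
the linear form that gives $g_j$ on $X_i$, and put
$D(\xi)=\det(\ell_{ij}(\xi))_{2\le i,j\le t}$.

In either case $D$ has coefficients in $K$, and is zero or homogeneous of
positive degree. So it has a zero $\xi$ with $d$ coordinates algebraically
independent over $K$. In particular $\xi\ne0$. Each $\hp(X_i)$ contains a basis,
so we can choose a set $S_i\subset X_i$ of $d$ vertices such that $\xi$ is not
in the complex span of $\hp(S_i)$. Let $\cF$ consist of the fans with these
bases. Since $b_{S_i\cup\{v\}}(v)\ne0$, the vectors $b_h$ of each single fan are
independent.

We claim that the $b_h$, $h\in\cF$, are dependent. By~\eqref{eq:eval}, they are
orthogonal to the $d$-dimensional space of complex functions $\ell\circ\hp$ with
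$\ell(\xi)=0$. So their rank is at most $n-d$, which proves the claim
if~\eqref{eq:total} is strict. Otherwise $\abs\cF=n-d$. As $D(\xi)=0$, some
non-zero complex combination $g$ of the $g_j$ is given on every $X_i$ by a form
that vanishes at $\xi$. Then $g$ is also orthogonal to all the $b_h$. It is not
affine on $\Verts$, because it is non-zero and vanishes on $X_1$. So the rank is
at most $n-d-1$, and the claim follows. Any minimally dependent sublist $C$ now
satisfies (1) and (2).

To prove (3), we project from $\xi$. Choose scalars $\tau_v$ that are
algebraically independent over $K(\xi)$, and put $y(v)=\tau_v\hp(v)$. The field
$\QQ(y,\xi)=\QQ(p,\tau,\xi)$ has transcendence degree at least $dn+n+d$. Pick
$j$ with $\xi_j\ne0$, and let
\[x(v)=y(v)-\frac{y(v)_j}{\xi_j}\,\xi .\]
We drop the $j$th coordinate, which is zero, and regard $x(v)$ as a vector in
$\CC^d$. The field $\QQ(y,\xi)$ is generated over $\QQ(x)$ by the $n$ numbers
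$y(v)_j$ and the $d+1$ coordinates of $\xi$. Hence
$\trdeg_\QQ\QQ(x)\ge dn-1$, so $x$ has defect at most $1$. Each $x(h)$ spans
$\CC^d$ and carries the relation $(b_h(v)/\tau_v)_v$. Thus $C$ is a circuit for
$x$, and Lemma~\ref{lem:circuit} gives $\abs{\Verts(C)}\le\abs C+d$. By (2) and
Lemma~\ref{lem:count}, $\Verts(C)=\Verts$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
By Lemma~\ref{lem:local} and Proposition~\ref{prop:global}(1), we only need to
rule out the graph $G$. Let $f$ lie in the kernel of every equilibrium stress
matrix of $(p,G)$. We will show that $f$ is affine on $\Verts$. By
Proposition~\ref{prop:global}(2), this contradicts the choice of $G$.

Apply Lemma~\ref{lem:center} with $K=\QQ(p,f)$. Write
$\sum_{h\in C}\omega_hb_h=0$, with every $\omega_h\ne0$, and set
\[\Omega=\sum_{h\in C}\omega_h\,b_hb_h^T .\]
This complex matrix is symmetric. It vanishes at pairs of distinct non-adjacent
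vertices because each $h$ is a clique. Moreover,
\[\sum_w\Omega(v,w)\hp(w)=\sum_h\omega_hb_h(v)\,\xi=0.\]
So its real and imaginary parts are equilibrium stress matrices, and
by~\eqref{eq:eval},
\[0=\Omega f=\sum_{h\in C}\omega_h\,\ell_h^f(\xi)\,b_h.\]
By minimal dependence, $\ell_h^f(\xi)$ is the same for all $h\in C$. The
differences $\ell_h^f-\ell_{h'}^f$ thus vanish at $\xi$, and they have
coefficients in $K$. Since $\trdeg_KK(\xi)\ge d$, they are all multiples of one
non-zero form $\phi$.

Suppose the forms $\ell_h^f$, $h\in C$, are not all equal. Let $C_1$ consist of
the members with one particular form, and let $C_2$ be the rest. A vertex $v$ in
$\Verts(C_1)\cap\Verts(C_2)$ satisfies $\phi(\hp(v))=0$, so there are at most
$d$ such vertices. Each $\Verts(C_i)$ has at least $d+1$ vertices, so neither is
all of $\Verts$. Lemmas~\ref{lem:count} and~\ref{lem:center}(3) give
\[\abs C+2d\le\abs{\Verts(C_1)}+\abs{\Verts(C_2)}\le n+d\le\abs C+2d.\]
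Equality holds throughout. So each $C_i$ lies in a single fan, and
$\Verts(C_1)$ and $\Verts(C_2)$ share exactly $d$ vertices. The two fans are
different by Lemma~\ref{lem:center}(2), which contradicts
Lemma~\ref{lem:minimal}.

Hence all the forms are equal, and $f$ is affine on $\Verts(C)=\Verts$.
\end{proof}

\begin{remark}
Dewar, Nixon and Smith~\cite[Lemma 3.2]{DNS} prove a result of a similar shape:
$(d+1)$-connectivity implies generic global rigidity for a graph with a spanning
subgraph that is grown from a globally rigid graph by adding vertices of degree
$d$. The hypothesis of Theorem~\ref{thm:up} does not require any such ordering
of the vertices.
\end{remark}

\section{Neighborhood affine rigidity}

We now return to neighborhood hypergraphs. Write $a^+=\max(a,0)$ and
\[\lambda_d=\floor{d^2/2}+1=2\floor{d^2/4}+1.\]

\begin{theorem}\label{thm:nar}
A graph $\Gamma$ with $n\ge d+2$ vertices is generically neighborhood affinely
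rigid in $\RR^d$ iff every partition $\cP$ of its vertices satisfies
\begin{equation}\label{eq:part}
\sum_{P\in\cP}(\abs{\bar P}-d-1)^+\ge n-d-1.
\end{equation}
This holds if $\Gamma$ is $(d+1)$-connected, and it holds if $\Gamma$ is
$\lambda_d$-edge-connected.
\end{theorem}

\begin{proof}
Let $p$ be generic and put $\cK=\cK(p,N(\Gamma))$. Write $\sigma(\cP)$ for the
left side of~\eqref{eq:part}. A function that is affine on every $\bar P$
belongs to $\cK$, so $\dim\cK\ge n-\sigma(\cP)$.

If $v$ has degree at least $d+1$, then $\overline{\{v\}}$ lies in a unique
affine component. Form a partition $\cP_0$ by grouping such vertices according
to this component, and making the other vertices singletons. The latter
contribute nothing to $\sigma(\cP_0)$. For the remaining parts, the sets
$\bar P$ lie in distinct affine components. Corollary~\ref{cor:comp} gives
$\sigma(\cP_0)\le n-\dim\cK$. Therefore
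\begin{equation}\label{eq:dim}
\dim\cK=n-\sigma(\cP_0)=n-\min_\cP\sigma(\cP),
\end{equation}
and the criterion follows from Proposition~\ref{prop:gglt}.

Let $\Gamma$ be $(d+1)$-connected. Either some part has $\bar P=\Verts$, or
every part has $\abs{\partial P}\ge d+1$ and contributes at least $\abs P$. In
both cases~\eqref{eq:part} holds. This recovers the theorem of~\cite{GGLT}.

Now let $\Gamma$ be $\lambda_d$-edge-connected. If $d=1$, the hyperedges of two
adjacent vertices share two vertices, so connectedness makes $\Verts$ flat.
Assume $d\ge2$. All degrees are at least $\lambda_d\ge d+1$, so every part of
$\cP_0$ comes from an affine component. If there is only one part, then $\Verts$
is flat and we are done. Suppose there are more. For distinct parts $P,Q$, let
\[w(P,Q)=\abs{Q\cap\partial P}+\abs{P\cap\partial Q}\]
be the number of endpoints of the edges between them. These endpoints lie in
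$\bar P\cap\bar Q$, so $w(P,Q)\le d$ by Corollary~\ref{cor:comp}. The number of
edges between $P$ and $Q$ is at most $e(w(P,Q))$, where $e(w)=\floor{w^2/4}$.

The function $e$ is increasing and convex on the non-negative integers, as
$e(w)-e(w-1)=\floor{w/2}$. So integers $w_j\in[0,d]$ with sum at most $2d+1$
satisfy
\[\sum_je(w_j)\le e(d)+e(d)+e(1)=\lambda_d-1.\]
At least $\lambda_d$ edges leave each part $P$, so
$\sum_{Q\ne P}w(P,Q)\ge2d+2$. Consequently
\[\sum_P\abs{\partial P}=\frac12\sum_P\sum_{Q\ne P}w(P,Q)\ge(d+1)\abs{\cP_0}.\]
This gives $\sigma(\cP_0)\ge n$. By~\eqref{eq:dim} we get $\dim\cK\le0$, which
is absurd.
\end{proof}

\begin{remark}\label{rem:gp}
For $d\ge2$, no amount of connectivity gives neighborhood affine rigidity for
all configurations in general position. Take $k+1$ disjoint cliques of size
$k\ge d+1$, and add a perfect matching with one edge between each two of them.
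Deleting $k-1$ vertices destroys no clique and at most $k-1$ matching edges, so
this graph is $k$-connected. Give the $i$th clique a generic affine function
$\ell_i$. Place the two ends of the matching edge between cliques $i$ and $j$ on
the hyperplane $\ell_i=\ell_j$ and on no other such hyperplane. As $d\ge2$, we
can do so one point at a time while keeping general position. The function equal
to $\ell_i$ on the $i$th clique is affine on every neighborhood, but not on
$\Verts$.
\end{remark}

We can now state the result summarized in the table.

\begin{theorem}\label{thm:table}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item Let $d\ge2$. If $\Gamma$ is $(d+1)$-connected or
$\lambda_d$-edge-connected, then $\Gamma$ is generically neighborhood affinely
rigid and $\Gamma^2$ is generically universally rigid in $\RR^d$. If either
connectivity is lowered by one, both conclusions can fail.
\item Let $d\ge3$. If $\Gamma$ is $d$-connected or
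$\lambda_{d-1}$-edge-connected, then $\Gamma^2$ is generically globally rigid in
$\RR^d$. If either connectivity is lowered by one, then $\Gamma^2$ need not even
be generically locally rigid in $\RR^d$.
\end{enumerate}
\end{theorem}

We first prove the positive half of (2), and then construct the examples.

\begin{proposition}\label{prop:square}
Suppose that $d\ge2$ and $\Gamma$ is $d$-connected, or that $d\ge3$ and $\Gamma$
is $\lambda_{d-1}$-edge-connected. Then $\Gamma^2$ is generically globally rigid
in $\RR^d$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma^2$ is not complete. By Theorem~\ref{thm:nar},
$N(\Gamma)$ is generically affinely rigid in $\RR^{d-1}$. By
Theorem~\ref{thm:up}, it is enough to show that no set $S$ of at most $d$
vertices separates $\Gamma^2$. Suppose $\Verts\setminus S$ splits into non-empty
sets $A$ and $A'$ with no edge of $\Gamma^2$ between them. Taking boundaries in
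$\Gamma$, the sets $\partial A$ and $\partial A'$ are disjoint subsets of $S$,
and each separates $\Gamma$. If $\Gamma$ is $d$-connected, this gives
$\abs S\ge2d$, a contradiction.

In the other case, note that each edge of $\Gamma$ leaving $\bar A$ joins
$\partial A$ to $S\setminus\partial A$. So there are at most $\floor{d^2/4}$
such edges. For $d\ge3$ we have
$\floor{d^2/4}\le2\floor{(d-1)^2/4}<\lambda_{d-1}$, again a contradiction.
\end{proof}

(On the line, Theorem~\ref{thm:nar} and Proposition~\ref{prop:gglt} already show
that the square of a connected graph is generically globally rigid.)

The examples for universal rigidity come from unfolding a doubly covered
simplex. Let $z_0,\dots,z_d$ be the vertices of a regular simplex in $\RR^d$
with unit edges, with indices read modulo $d+1$.

\begin{lemma}\label{lem:unfold}
Suppose that, for each $j\in\ZZ/(2d+2)$, the point $x_j\in\RR^d$ is close enough
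to $z_j$. Then there are affinely independent points $y_j\in\RR^{2d+1}$ with
$\|y_i-y_j\|=\|x_i-x_j\|$ whenever $i\not\equiv j\pmod{d+1}$.
\end{lemma}

\begin{proof}
The prescribed distances are close to $1$. Prescribe the distance $1$ for the
remaining pairs. The resulting Gram matrix, based at one of the points, is close
to that of a regular $(2d+1)$-simplex, and so is positive definite.
\end{proof}

\begin{proposition}\label{prop:crown}
For $d\ge2$ there is a $d$-connected graph whose square is not generically
universally rigid in $\RR^d$.
\end{proposition}

\begin{proof}
Join $i\in\{0,\dots,d\}$ to $j\in\{d+1,\dots,2d+1\}$ unless $j=i+d+1$. After
deleting at most $d-1$ vertices, one side has at least three vertices left and
the other has at least two. Any two vertices on the latter side have a common
neighbor, and each vertex on the former side has a neighbor. So the graph is
$d$-connected. The vertices $i$ and $i+d+1$ are not adjacent in its square. By
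Lemma~\ref{lem:unfold}, a generic framework of the square with each vertex $j$
near $z_j$ is not universally rigid.
\end{proof}

\begin{definition}
For $2\le s\le d$ and $t\ge3$, the \emph{ring} $R(s,t)$ is built from disjoint
cliques $Q_i$, $i\in\ZZ/t$, with $d^2$ vertices each. Choose disjoint subsets
$A_i,A_i'\subset Q_i$ of sizes $\floor{s/2}$ and $\lceil s/2\rceil$, and join
every vertex of $A_i'$ to every vertex of $A_{i+1}$. The \emph{hinges} are the
sets $H_i=A_i'\cup A_{i+1}$, and the \emph{bodies} are the sets
$Y_i=H_{i-1}\cup Q_i\cup H_i$.
\end{definition}

An edge cut either splits some $Q_i$, and so has at least $d^2-1$ edges, or
contains all the connecting edges at two hinges. So $R(s,t)$ is
$(\lambda_s-1)$-edge-connected. The hinges are pairwise disjoint, and every edge
of $R(s,t)^2$ lies in a body.

\begin{proposition}\label{prop:ring}
For $d\ge2$, the square of $R(d,2d+2)$ is not generically universally rigid in
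$\RR^d$. For $d\ge3$ and $t>\binom{d+1}2$, the square of $R(d-1,t)$ is not
generically locally rigid in $\RR^d$.
\end{proposition}

\begin{proof}
For the first claim, choose a generic $p$ that places the $d$ vertices of $H_i$
near the $d$ vertices of the facet opposite $z_i$. Let $\Pi_i$ be the hyperplane
through $p(H_i)$. The hyperplanes $\Pi_{j+1},\dots,\Pi_{j+d}$ meet in a point
$x_j$ near $z_j$, and $\Pi_i$ is the affine span of $x_{i-d},\dots,x_{i-1}$.
Take points $y_j$ from Lemma~\ref{lem:unfold}. Let
$g_i\colon\RR^d\to\RR^{2d+1}$ be the isometric embedding with $g_i(x_j)=y_j$ for
$j=i-d-1,\dots,i-1$. Then $g_i$ and $g_{i+1}$ agree on $\Pi_i$. So the
configuration $q$ that equals $g_i\circ p$ on $Q_i$ equals $g_i\circ p$ on all
of $Y_i$, and has the same edge lengths as $p$. Each $p(Q_i)$ affinely spans
$\RR^d$, so the affine span of $q$ contains every $y_j$. Thus $q$ is not
congruent to $p$.

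For the second claim, give each body a trivial infinitesimal motion. The motions
of $Y_i$ and $Y_{i+1}$ agree on the $d-1$ points of $H_i$ under
$\binom{d+1}2-1$ linear conditions, since a rotation about these points remains
free. This leaves a space of infinitesimal motions of dimension at least
$t>\binom{d+1}2$.
\end{proof}

\begin{proposition}\label{prop:cycle}
For $d\ge3$ there is a $(d-1)$-connected graph whose square is not generically
locally rigid in $\RR^d$.
\end{proposition}

\begin{proof}
Let $a=\floor{d/2}$, let $n$ be a large multiple of $a$, and let $C_n$ be the
cycle on $\ZZ/n$. If $d=2a+1$, take the $2a$-connected graph $C_n^a$. Its square
has only $(d-1)n$ edges, which is too few.

If $d=2a$, then $a\ge2$. Let $\Gamma$ be $C_n^a$ with the matching of edges
$\{ia+1,(i+1)a\}$ removed. The only common neighbors of $ia+1$ and $(i+2)a$ in
$C_n^a$ are $(i+1)a$ and $(i+1)a+1$, and neither is a common neighbor in
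$\Gamma$. So $\Gamma^2$ has at most $dn-n/a$ edges, which is again too few.

It remains to see that $\Gamma$ is $(2a-1)$-connected. Suppose a set $S$ with
$\abs S\le2a-2$ separates $\Gamma$. Going around the cycle, there are at least
two places where a vertex $u\notin S$ and the next vertex $v\notin S$ lie in
different components of $\Gamma-S$. At such a place, either at least $a$
vertices of $S$ lie between $u$ and $v$, or $uv$ is a removed edge. In the
second case, $S$ contains the $a-2$ vertices between $u$ and $v$, and also their
common neighbors $u-1$ and $v+1$. So each place accounts for at least $a$
vertices of $S$.

Compare two places $(u,v)$ and $(u',v')$. Since $n$ is large, they can be close
on at most one side, say where $u<v\le u'<v'$. A vertex counted by both must be
$v+1$ or $u'-1$. Two distinct vertices are counted by both only if $v=u'$ and
both $uv$ and $u'v'$ are removed edges, which is impossible for a matching. So
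$\abs S\ge2a-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
The positive half of (1) follows from Theorem~\ref{thm:nar} and
Proposition~\ref{prop:gglt}. Propositions~\ref{prop:crown} and~\ref{prop:ring}
give graphs of connectivity one less for which universal rigidity fails. By
Proposition~\ref{prop:gglt}, neighborhood affine rigidity fails for them as
well. Part (2) follows from Propositions~\ref{prop:square}, \ref{prop:ring}
and~\ref{prop:cycle}.
\end{proof}

\section{Applications}

\subsection{Registration}

Scanned points usually lie on a surface, and the results of~\cite{GGLT} say
nothing about points on, say, the unit sphere. Theorems~\ref{thm:manifold}
and~\ref{thm:nar} cover this case. Fix a graph $\Gamma$ that is $4$-connected or
$5$-edge-connected. For almost every placement of its vertices on a connected,
non-planar analytic surface in $\RR^3$, affine scans of the neighborhoods
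determine the points up to one affine map. The points can then be recovered from
the kernel of a strong affinity matrix.

\subsection{Higher powers}

Suppose that each point surveys everything within $s$ steps.

\begin{corollary}
If $\Gamma$ is $k$-connected and $ks\ge2$, then $\Gamma^{2s}$ is generically
globally rigid in $\RR^{ks}$. For even $k$, the dimension cannot be increased,
and ``globally'' cannot be replaced by ``universally''.
\end{corollary}

\begin{proof}
If a set separates $A$ from the remaining vertices in $\Gamma^s$, then it
contains the vertices at distances $1,\dots,s$ from $A$ in $\Gamma$. Each of
these $s$ layers separates $\Gamma$. So $\Gamma^s$ is complete or
$ks$-connected, as is well known, and Proposition~\ref{prop:square} applies to
it. For $\Gamma=C_n^{k/2}$ we have $\Gamma^{2s}=C_n^{ks}$. For large $n$ this
has too few edges to be rigid in $\RR^{ks+1}$. For $n=2ks+2$ it is not
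generically universally rigid in $\RR^{ks}$, by Lemma~\ref{lem:unfold}.
\end{proof}

Beyond the square, we have not determined the best dimension when the
connectivity or the power is odd.

\subsection{Graphs covered by cliques}

Our results also apply to scans that are not neighborhoods. The count below is
modeled on that of Lov\'asz and Yemini~\cite{LY}.

\begin{corollary}
Let $G$ be a $(2d+2)$-connected graph in which every edge lies in a clique with
$2d+2$ vertices. Then $G$ is generically universally rigid in $\RR^d$ and
generically globally rigid in $\RR^{d+1}$.
\end{corollary}

\begin{proof}
Consider the hypergraph of these cliques in $\RR^d$, and let $X_1,\dots,X_t$ be
the affine components that contain a hyperedge. They cover all edges of $G$.
Suppose $t\ge2$. The vertices of $X_i$ that lie in some other $X_j$ either make
up all of $X_i$ or separate $G$, so there are at least $2d+2$ of them. A vertex
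in $c\ge2$ of the sets contributes $c-1\ge c/2$ to $\sum_i\abs{X_i}-n$. Hence
$\sum_i(\abs{X_i}-d-1)\ge n$, contrary to Corollary~\ref{cor:comp}. So $t=1$,
and the hypergraph is generically affinely rigid. Now apply
Proposition~\ref{prop:gglt} and Theorem~\ref{thm:up}.
\end{proof}

For such graphs, a connectivity linear in the dimension thus replaces the
quadratic one of~\cite{Vil}. For global rigidity in $\RR^3$, Jackson, Jord\'an
and Vill\'anyi~\cite{JJV} have a stronger result, with $5$ in place of $6$.

\end{document}
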